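\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Rational functions of a compressed shift]
{Reducing subspaces for rational functions of a compressed shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47B35; 47A15; 47A45; 30J10}
\keywords{reducing subspace, model space, truncated Toeplitz operator, finite Blaschke product}

\begin{abstract}
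We solve the problem, begun by Douglas and Foias with the symbol $z^2$, of finding the reducing subspaces of the truncated Toeplitz operator $A^\theta_B$, for a finite Blaschke product $B$ of any order and any inner function $\theta$. The solution extends to every rational analytic symbol $\varphi$ once $\dim K_\theta\ge 3\deg\varphi$. All reducing subspaces come from one factorization $\varphi=g\circ C$, $\theta=b\,(\vartheta\circ C)$, where $C$ and $b$ are finite Blaschke products and the order of $b$ is bounded in terms of that of $C$. We also decide when two such operators are unitarily equivalent, and when $A_B^\theta$ has a compressed shift as a direct summand.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines the reducing subspaces of analytic truncated Toeplitz operators with rational symbols. For Toeplitz operators on the Hardy space the answer has been known since the 1970s (see \cite{Co,Th}). For their compressions to model spaces it has been available only in special cases. It turns out to be governed by the compositional factors shared by the symbol and the inner function, up to a finite Blaschke product of bounded order.

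Let us fix the notation. For an inner function $\theta$ on the unit disk $\D$, the model space is $K_\theta=H^2\ominus\theta H^2$. We write $P_\theta$ for the projection of $H^2$ onto $K_\theta$, and $\deg\theta$ for the dimension of $K_\theta$, finite or not. For $\varphi\in H^\infty$, multiplication by $\varphi$ on $H^2$ is denoted by $T_\varphi$, and the truncated Toeplitz operator is
$$A^\theta_\varphi f=P_\theta(\varphi f),\qquad f\in K_\theta .$$
Thus $A^\theta_\varphi=\varphi(S_\theta)$, where $S_\theta=A^\theta_z$ is the compressed shift. A \emph{rational symbol} is a nonconstant rational function with no poles in $\overline{\D}$.

A closed subspace reduces an operator if it is invariant under the operator and its adjoint. The reducing subspaces of $A^\theta_\varphi$ are therefore the ranges of the projections in the first of the two von Neumann algebras
$$\cA(\varphi,\theta)=\{A^\theta_\varphi,(A^\theta_\varphi)^*\}',\qquad
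\cB(\varphi,\theta)=\{T_\varphi,T_\varphi^*,P_\theta\}' .$$

The compressed shift itself is irreducible. Douglas and Foias \cite{DF} found that its square need not be, and characterized the inner functions for which this happens. Li, Yang and Lu \cite{LYL,LYL2} treated Blaschke symbols of orders two and three. Gu \cite{Gu} studied the cube of $S_\theta$ and raised the question of higher powers. Benhida, Fricain and Timotin \cite{BFT} placed these results in the Sz.-Nagy--Foias theory and extended some of them. Unitary equivalence of truncated Toeplitz operators was investigated in \cite{CGRW,STZ}; in particular, \cite{STZ} shows that composing both $\varphi$ and $\theta$ with an inner function produces an inflation of $A^\theta_\varphi$. As far as we know, the following problem has remained open in every order greater than three.

\medskip
{\bf Problem.} Given a finite Blaschke product $B$ and an inner function $\theta$, decide whether $A^\theta_B$ is reducible, and find its reducing subspaces.
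\medskip

We solve it for a wider class of symbols. Call a pair $(\varphi,\theta)$ \emph{admissible} if $\varphi$ is a rational symbol and $\deg\theta\ge3\deg\varphi$, or if $\varphi$ is a nonconstant finite Blaschke product and $\deg\theta\ge\deg\varphi$. On an infinite-dimensional model space every rational symbol qualifies. The Blaschke pairs left out give matrices of size less than $\deg B$; they are covered by Lemma \ref{inner}. Our first result (Section 2) transfers the question to the Hardy space.

\begin{thm}\label{T1}
If $(\varphi,\theta)$ is admissible, then restriction to $K_\theta$ is a $*$-isomorphism of $\cB(\varphi,\theta)$ onto $\cA(\varphi,\theta)$.
\end{thm}

For inner symbols this follows from the uniqueness of the minimal isometric dilation. For other symbols that tool is not available. Instead we show that the self-commutator of $A^\theta_\varphi$ is a difference of two positive operators of finite rank, that each of them is a unitary invariant, and that one of them suffices to rebuild $T_\varphi$.

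To state the classification we need two more definitions. A \emph{factorization of order $d$} of $(\varphi,\theta)$ is a pair of identities
\begin{equation}\label{fact}
\varphi=g\circ C,\qquad \theta=b\,(\vartheta\circ C),
\end{equation}
where $g$ is a rational symbol, $\vartheta$ is inner, $b$ and $C$ are finite Blaschke products, and $\deg C=d\geq 1$. Both $b$ and $\vartheta$ may be constant. For a subspace $E\subset K_C$ we put $[E]_C=\bigoplus_{k\ge0}C^kE$. The main theorem is proved in Section 3.

\begin{thm}\label{T2}
Every admissible pair has a factorization \eqref{fact}, of some order $d$ and with $\deg b\le 2d(d-1)$, such that
$$\cA(\varphi,\theta)\cong\cA(C,b)\oplus M_k(\C),\qquad k=\max(d-\deg b,0).$$
The reducing subspaces of $A^\theta_\varphi$ are exactly the spaces
$$K_\theta\cap[P_CM\oplus E]_C,$$
where $M$ reduces the finite matrix $A^b_C$ and $E$ is any subspace of $K_C\cap bH^2$.

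The operator $A^\theta_\varphi$ is reducible if and only if there is a factorization of order $d\ge2$ in which either $\deg b<d$, or $\deg b\le2d(d-1)$ and $A^b_C$ is reducible.
\end{thm}

What remains to be computed is thus the commutant of an explicit matrix and its adjoint, of size bounded in terms of $\varphi$ alone. The proof uses the description of the local inverses of a finite Blaschke product near the unit circle as a cyclic group of rotations, which we take from Douglas, Putinar and Wang \cite{DPW}. The same argument settles unitary equivalence.

\begin{thm}\label{T3}
Let $\varphi_1,\varphi_2$ be rational symbols and $\deg\theta_i\ge3\deg\varphi_i$. Then $A^{\theta_1}_{\varphi_1}$ and $A^{\theta_2}_{\varphi_2}$ are unitarily equivalent if and only if there are factorizations
$$\varphi_i=g\circ C_i,\qquad\theta_i=b_i\,(\vartheta\circ C_i),\qquad i=1,2,$$
of the same order and with the same $g$ and $\vartheta$, such that the matrices $A^{b_1}_{C_1}$ and $A^{b_2}_{C_2}$ are unitarily equivalent.
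\end{thm}

Section 4 treats situations in which the answer can be read off from the zeros of $\theta$. We find all summands of $A^\theta_B$ that are compressed shifts, and all $\theta$ for which the number of summands is as large as possible. An example shows that the criterion valid in orders two and three fails in order four.

\section{Reducing subspaces extend to the Hardy space}

When the pair $(\varphi,\theta)$ is fixed we write $T=T_\varphi$, $A=A^\theta_\varphi$ and $P=P_\theta$. Then $PT=AP$ and $A^*=T^*|K_\theta$. We use repeatedly that a von Neumann algebra is spanned by its unitary elements.

For a nonconstant finite Blaschke product $B$, the Wold decomposition gives $H^2=[K_B]_B$. An operator commuting with $T_B$ and $T_B^*$ is therefore determined by its restriction to $K_B$, and that restriction can be any operator on $K_B$. The first lemma is the standard dilation argument (compare \cite{BFT}) in the form we need.

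\begin{lem}\label{inner}
Let $B,B_1,B_2$ be finite Blaschke products of order $n\geq 1$, and let $\theta,\theta_1,\theta_2$ be inner.

{\rm(1)} A unitary $U$ with $UA^{\theta_1}_{B_1}=A^{\theta_2}_{B_2}U$ extends to a unitary $\widehat U$ on $H^2$ with $\widehat UT_{B_1}=T_{B_2}\widehat U$.

{\rm(2)} The space $\cN=K_B\cap\theta H^2$ has dimension $\max(n-\deg\theta,0)$, and $X\mapsto(X|K_\theta,X|\cN)$ is a $*$-isomorphism of $\cB(B,\theta)$ onto $\cA(B,\theta)\oplus\mathscr L(\cN)$. The projection corresponding to subspaces $M\subset K_\theta$ and $E\subset\cN$ has range $[P_BM\oplus E]_B$.
\end{lem}

\begin{proof}
(1) Put $A_i=A^{\theta_i}_{B_i}$ and $J_i=P_{\theta_i}|K_{B_i}$. Then $J_iJ_i^*=I-A_iA_i^*$, so $(UJ_1)(UJ_1)^*=J_2J_2^*$. Both spaces $K_{B_i}$ have dimension $n$, so $UJ_1=J_2V$ for some unitary $V:K_{B_1}\to K_{B_2}$. Define $\widehat U(B_1^kx)=B_2^k\,Vx$ for $x\in K_{B_1}$. This is a unitary intertwining $T_{B_1}$ and $T_{B_2}$, and
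$$P_{\theta_2}\widehat U(B_1^kx)=A_2^kJ_2Vx=UA_1^kJ_1x=UP_{\theta_1}(B_1^kx).$$
Hence $P_{\theta_2}\widehat U=UP_{\theta_1}$. So $\widehat U$ maps $\theta_1H^2$ onto $\theta_2H^2$, and it agrees with $U$ on $K_{\theta_1}$.

(2) The elements of $K_B$ are the polynomials of degree less than $n$ divided by the denominator of $B$. This gives $\dim\cN$. Any $X\in\cB(B,\theta)$ commutes with $P_B$ and $P_\theta$, so it is reduced by $\cN$ and by $K_B\ominus\cN=P_BK_\theta$. On the latter space it is given by $XP_Bf=P_BXf$, $f\in K_\theta$. This proves injectivity and the formula for the range of a projection.

By (1), every element of $\cA(B,\theta)$ occurs as a first coordinate. Extend any operator on $\cN$ by zero to $K_B$, and then to $H^2$ so as to commute with $T_B$. The extension and its adjoint have range in $[\cN]_B\subset\theta H^2$. So the extension lies in $\cB(B,\theta)$ and vanishes on $K_\theta$. This proves surjectivity.
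\end{proof}

Now let $\varphi=p/q$ be a rational symbol of degree $n$, in lowest terms. Put $p^*(z)=z^n\overline{p(1/\bar z)}$, and define $q^*$ in the same way. Then $\beta=q^*/q$ is a Blaschke product of order $n$. Set
$$\cV_k=K_{\beta^k}=\{r/q^k:\ \deg r<kn\},\qquad\cV=\cV_1 .$$
These spaces are invariant under $T_h^*$ for all $h\in H^\infty$, and their union is dense in $H^2$. Suppose that $rq^k+sp=0$ with $\deg r<n$ and $\deg s<kn$. Then $p$ divides $r$ and $q^k$ divides $s$. One of $p,q$ has degree $n$, so $r=s=0$. Counting dimensions, we obtain the algebraic direct sums
\begin{equation}\label{direct}
\cV_{k+1}=\cV\dotplus\varphi\cV_k=\cV\dotplus\varphi\cV\dotplus\cdots\dotplus\varphi^k\cV .
\end{equation}

The operator $D=T^*T-TT^*$ satisfies $\langle Df,f\rangle=\|\bar\varphi f\|^2-\|T^*f\|^2$, which is the squared distance from $\bar\varphi f$ to $H^2$. On $\T$ we have $\bar\varphi=p^*/q^*$, again in lowest terms. Therefore
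\begin{equation}\label{kerD}
Df=0\iff\bar\varphi f\in H^2\iff f\in\beta H^2\iff f\perp\cV .
\end{equation}
So $D$ is positive with range $\cV$, and $D_0=D|\cV$ is invertible. We also put $\Lambda=T^*|\cV$ and $J=P|\cV$.

Recall that $f\mapsto\tilde f=\theta\bar z\bar f$ is an antilinear isometric involution of $K_\theta$, and that $\widetilde{Af}=A^*\tilde f$ (see \cite{Sa}). The next lemma is the only place where the size of $\theta$ enters.

\begin{lem}\label{indep}
Let $\deg\theta\ge3n$. If $f\in\cV_2$, $h\in\cV$ and $Pf=\widetilde{Ph}$, then $f=h=0$.
\end{lem}

\begin{proof}
Write $Pf=f-\theta f_1$ and $Ph=h-\theta h_1$, where $f_1=T_\theta^*f\in\cV_2$ and $h_1=T_\theta^*h\in\cV$. The hypothesis says that
$$f+\bar z\bar h_1=\theta\,(f_1+\bar z\bar h)\quad\text{on }\T .$$
Each of $\bar z\bar h$ and $\bar z\bar h_1$ is a polynomial of degree less than $n$ divided by $q^*$. So $f+\bar z\bar h_1$ and $f_1+\bar z\bar h$ are polynomials of degree less than $3n$ divided by $q^2q^*$. Since $\theta$ is not a rational function of degree less than $3n$, both vanish. As $H^2\perp\bar z\overline{H^2}$, we get $f=h=0$.
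\end{proof}

In particular $J$ is injective, and the spaces $L=J\cV$ and $R=\{\tilde f:f\in L\}$ meet only in $0$. The positive operator $G=JD_0J^*=PD|K_\theta$ has range $L$. The operator $\tilde G$ defined by $\tilde Gf=\widetilde{G\tilde f}$ is positive with range $R$.

\begin{lem}\label{edges}
Let $\deg\theta\ge3n$, and let $W$ be the range of $A^*A-AA^*$.

{\rm(1)} $A^*A-AA^*=G-\tilde G$, and $W=L\dotplus R$.

{\rm(2)} $A^*Pf-PT^*f\in R$ for every $f\in H^2$.

{\rm(3)} $R=\{f\in W:Af\in W\}$ and $L=\{f\in W:A^*f\in W\}$.
\end{lem}

\begin{proof}
(1) For $f\in K_\theta$ we have $\|A^*f\|^2=\|\varphi f\|^2-\langle Gf,f\rangle$. Since $|\tilde f|=|f|$ on $\T$, also
$$\|Af\|^2=\|A^*\tilde f\|^2=\|\varphi f\|^2-\langle\tilde Gf,f\rangle .$$
Subtraction gives the identity. Because $L\cap R=0$, the kernel of $G-\tilde G$ is $\ker G\cap\ker\tilde G=(L+R)^\perp$. This identifies $W$.

(2) Write $f=Pf+\theta h$, so that $PT^*f-A^*Pf=PT^*(\theta h)$. Let $k\in K_\theta$ be orthogonal to $R$. Then $\tilde k\perp\cV$, and \eqref{kerD} gives $\bar\varphi\tilde k\in H^2$. Hence
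$$\langle PT^*(\theta h),k\rangle=\langle\theta h,\varphi k\rangle=\int_\T zh\,\bar\varphi\tilde k\,dm=0 .$$

(3) By (2), $A^*L\subset W$. Applying the involution, we get $AR\subset W$. Suppose that $x\in\cV$ and $AJx=P(\varphi x)\in W$. Then $P(\varphi x-x')\in R$ for some $x'\in\cV$. Lemma \ref{indep} gives $\varphi x=x'$, and \eqref{direct} gives $x=0$. This proves the first formula, and the involution yields the second.
\end{proof}

The last step of the next proof is a special case of Xia's theorem \cite{Xia} that the pair $(\Lambda,D_0)$ determines a pure subnormal operator. We include the short verification.

\begin{prop}\label{lift}
Let $\varphi_1,\varphi_2$ be rational symbols and $\deg\theta_i\ge3\deg\varphi_i$. A unitary $U$ with $UA^{\theta_1}_{\varphi_1}=A^{\theta_2}_{\varphi_2}U$ extends to a unitary $\widehat U$ on $H^2$ with $\widehat UT_{\varphi_1}=T_{\varphi_2}\widehat U$.
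\end{prop}

\begin{proof}
Objects attached to the second pair will carry a prime. By Lemma \ref{edges}(3), $UL=L'$ and $UR=R'$. The operator
$$UGU^*-G'=U\tilde GU^*-\tilde G'$$
has range in $L'\cap R'=0$, so $UGU^*=G'$. Define an invertible map $V:\cV\to\cV'$ by $UJ=J'V$. As $J'$ is injective,
\begin{equation}\label{VDV}
VD_0V^*=D_0' .
\end{equation}

Let $x\in\cV$. Apply Lemma \ref{edges}(2) to $x$, and then to $Tx$, using $T^*Tx=T\Lambda x+D_0x$. We find
$$J\Lambda x\equiv A^*Jx,\qquad JD_0x\equiv A^*AJx-AJ\Lambda x\pmod R .$$
Apply $U$ and compare with the same congruences for $Vx$. Since $L'\cap R'=0$, the first gives $V\Lambda=\Lambda'V$, and the second then gives $VD_0=D_0'V$. Together with \eqref{VDV} this shows that $D_0'VV^*=D_0'$. So $V$ is unitary, and it also intertwines $\Lambda^*$ and $\Lambda'^*$.

By \eqref{direct} we may define a linear bijection $\widehat U:\bigcup_k\cV_k\to\bigcup_k\cV'_k$ by $\widehat UT^jx=T'^jVx$, $x\in\cV$. The compression of $T^i$ to $\cV$ is $\Lambda^{*i}$, so
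$$T^*T^jx=T^j\Lambda x+\sum_{i=0}^{j-1}T^{j-1-i}D_0\Lambda^{*i}x .$$
Hence $\widehat UT^*=T'^*\widehat U$. From $\langle T^jx,y\rangle=\langle x,\Lambda^jy\rangle$ we get $\langle\widehat Uf,Vy\rangle=\langle f,y\rangle$ for $y\in\cV$. Therefore
$$\langle\widehat Uf,\widehat UT^ky\rangle=\langle\widehat UT^{*k}f,Vy\rangle=\langle f,T^ky\rangle .$$
Thus $\widehat U$ extends to a unitary on $H^2$ intertwining $T$ and $T'$. Finally,
$$P'\widehat UT^jx=A'^jJ'Vx=UA^jJx=UPT^jx .$$
So $P'\widehat U=UP$, and $\widehat U$ extends $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $\varphi$ is a Blaschke product with $\deg\varphi\le\deg\theta$, apply Lemma \ref{inner}(2) with $\cN=0$. Otherwise $\deg\theta\ge3n$. Restriction is a $*$-homomorphism, and it is onto by Proposition \ref{lift}. Suppose that $X\in\cB(\varphi,\theta)$ vanishes on $K_\theta$. It commutes with $D$, so $X\cV\subset\cV$, and $JXx=XPx=0$ for $x\in\cV$. Hence $X$ vanishes on $\cV$. By \eqref{direct} it vanishes on a dense subspace.
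\end{proof}

\section{Common factors of the symbol and the inner function}

The case $\varphi=z^2$ shows the mechanism. An operator commuting with $T_{z^2}$ and its adjoint has the form
$$(Xf)(z)=\alpha_0(z)f(z)+\alpha_1(z)f(-z)$$
with rational coefficients. If $X$ also commutes with $P_\theta$, then $T_\theta^*XT_\theta$ has the same form, and its second coefficient is $\alpha_1(z)\theta(-z)/\theta(z)$. So either $\alpha_1=0$ and $X$ is scalar, or $\theta(-z)/\theta(z)$ is rational of bounded degree. In the second case $\theta$ is even up to a few zeros. We shall carry out this argument with $z\mapsto-z$ replaced by the local inverses of a Blaschke product.

Three known results will be used.

\smallskip
(a) \emph{Thomson's theorem} \cite{Th}; see also \cite{Co}. If $\varphi$ is nonconstant and holomorphic near $\overline\D$, then $\varphi=g\circ B$, where $g\in H^\infty$ and $B$ is a finite Blaschke product with $\{T_\varphi\}'=\{T_B\}'$. When $\varphi$ is a rational symbol, so is $g$, because $g(w)$ is the mean of $\varphi$ over $B^{-1}(w)$.

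\smallskip
(b) \emph{The boundary normal form}; see \cite[Lemma 2.1]{DPW}. A Blaschke product $B$ of order $n$ can be written near $\T$ as $B=u^n$, where $u$ maps a neighborhood of $\T$ conformally onto an annulus $\mathbb A=\{\rho<|t|<1/\rho\}$. Indeed, $B$ is a connected unbranched covering of a thin annulus around $\T$. With $\zeta=e^{2\pi i/n}$, the local inverses of $B$ there are $u^{-1}(\zeta^ku)$, $k\in\mathbb Z_n$.

\smallskip
(c) \emph{Mader's theorem} \cite{Ma}. A finite connected vertex-transitive graph of valency $v$ cannot be disconnected by deleting fewer than $v$ edges.
\smallskip

Fix Blaschke products $B_1,B_2$ of order $n$, with denominators $q_1,q_2$, and inner functions $\theta_1,\theta_2$. Let $\cU$ be the set of unitaries $X$ on $H^2$ such that
$$XT_{B_1}=T_{B_2}X,\qquad X(\theta_1H^2)=\theta_2H^2 .$$
For $X\in\cU$ the operator $Y=T_{\theta_2}^*XT_{\theta_1}$ is again a unitary intertwining $T_{B_1}$ and $T_{B_2}$, and $XT_{\theta_1}=T_{\theta_2}Y$. Call $w\in\D$ \emph{regular} if it is a critical value of neither $B_1$ nor $B_2$. Representations of intertwiners by sums over fibers, like the one below, go back to \cite{Co,Th}.

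\begin{lem}\label{kernel}
For every unitary $X$ with $XT_{B_1}=T_{B_2}X$ there is a polynomial $\Pi_X(z,y)$, of degree less than $n$ in each variable, such that
\begin{equation}\label{sum}
(Xf)(z)=\sum_{B_1(y)=B_2(z)}\frac{\Pi_X(z,y)}{q_2(z)\,q_1(y)\,B_1'(y)}\,f(y)
\end{equation}
whenever $f\in H^2$ and $B_2(z)$ is regular. If $X\in\cU$ and $Y$ is as above, then at the same points $(z,y)$
\begin{equation}\label{ratio}
\Pi_X(z,y)\,\theta_1(y)=\theta_2(z)\,\Pi_Y(z,y).
\end{equation}
\end{lem}

\begin{proof}
Put $\ell_y(z)=(B_1(z)-B_1(y))/(z-y)$. Then $q_1(y)\ell_y$ is a polynomial in $y$ of degree less than $n$, with coefficients in $K_{B_1}$. Since $XK_{B_1}=K_{B_2}$, we can write
$$(X\ell_y)(z)=\frac{\Pi_X(z,y)}{q_2(z)q_1(y)}$$
with $\Pi_X$ as stated. For regular $w$, the function
$$f-\sum_{B_1(y)=w}\frac{f(y)}{B_1'(y)}\,\ell_y$$
vanishes on $B_1^{-1}(w)$, so it lies in $(B_1-w)H^2$. Apply $X$ and evaluate at a point of $B_2^{-1}(w)$ to get \eqref{sum}. Now compare the coefficients of $f(y)$ in $X(\theta_1f)=\theta_2\,Yf$ to get \eqref{ratio}.
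\end{proof}

The passage from a subgroup of $\mathbb Z_n$ to a compositional factor in the next proof is a two-sided version of Ritt's classical argument; compare \cite[Lemma 4.1]{DPW}.

\begin{prop}\label{common}
Suppose that $\cU$ is not empty. Then there are finite Blaschke products $h,C_1,C_2,b_1,b_2$, with $\deg C_1=\deg C_2$, and an inner function $\vartheta$, such that
$$B_i=h\circ C_i,\qquad\theta_i=b_i\,(\vartheta\circ C_i).$$
Every $X\in\cU$ satisfies $XT_{C_1}=T_{C_2}X$ and $X(b_1H^2)=b_2H^2$. Moreover, for no $w\in\D$ are both $b_i/(C_i-w)$ holomorphic in $\D$.
\end{prop}

\begin{proof}
For regular $w$, form a bipartite graph on the two fibers $B_2^{-1}(w)$ and $B_1^{-1}(w)$. Join $z$ to $y$ if $(z,y)$ lies on an irreducible component of the curve $B_2(z)=B_1(y)$ on which some $\Pi_X$, $X\in\cU$, does not vanish identically. This graph is locally constant in $w$.

Write $B_i=u_i^n$ as in (b), with the same annulus $\mathbb A$. For each $k$, the points $(u_2^{-1}(t),u_1^{-1}(\zeta^kt))$, $t\in\mathbb A$, form a connected open piece of a single component of the curve. So near $\T$ the edges are exactly these pairs, with $k$ in a fixed set $\Sigma\subset\mathbb Z_n$. By \eqref{sum}, $\Sigma$ is not empty. After multiplying $u_1$ by a power of $\zeta$, we may assume that $0\in\Sigma$. Let $\Gamma$ be the subgroup generated by $\Sigma$, and let $d$ be its order. A connected component of the graph then consists of the points $u_2^{-1}(\zeta^kt)$ and $u_1^{-1}(\zeta^kt)$, $k\in\Gamma$. It has $d$ vertices on each side.

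As $w$ varies, the connected components of the graph form a covering of the set of regular points. Both $B_1$ and $B_2$ factor through it. Filling in the punctures, we obtain a connected Riemann surface $\Delta$ and proper holomorphic maps $C_i:\D\to\Delta$, $h:\Delta\to\D$, with $\deg C_i=d$ and $B_i=h\circ C_i$. The Riemann--Hurwitz formula gives $d\,\chi(\Delta)\ge1$. So $\Delta$ is a disk. Identifying it with $\D$ makes $h,C_1,C_2$ finite Blaschke products. In \eqref{sum} only points with $C_1(y)=C_2(z)$ contribute, so $XT_{C_1}=T_{C_2}X$ for all $X\in\cU$.

We turn to the inner functions. Put $f_i=\theta_i\circ u_i^{-1}$ on $\mathbb A\cap\D$. For nonzero holomorphic functions on $\mathbb A\cap\D$, write $f\approx f'$ if $f/f'$ extends meromorphically to $\mathbb A$. This equivalence relation respects products and rotations of $t$. By \eqref{ratio},
$$f_1(\zeta^kt)\approx f_2(t),\qquad k\in\Sigma .$$
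Taking $k=0$ gives $f_1\approx f_2$. Hence $f_1(\zeta^kt)\approx f_1(t)$ for $k\in\Sigma$, and therefore for all $k\in\Gamma$.

Consider the inner function $\Theta(w)=\prod_{C_1(y)=w}\theta_1(y)$, the product being taken with multiplicities. We have
$$\Theta\circ C_i\circ u_i^{-1}(t)=\prod_{k\in\Gamma}f_1(\zeta^kt)\approx f_i(t)^d .$$
Thus $\theta_i^d/(\Theta\circ C_i)$ is meromorphic near $\overline\D$ and unimodular on $\T$. It is a quotient of finite Blaschke products. Composition with $C_i$ takes Blaschke products to Blaschke products, and singular inner functions to singular inner functions. It follows that:
\begin{itemize}
\item the singular factor of $\theta_i$ is $\sigma\circ C_i$, up to a constant, where $\sigma$ is a $d$-th root of the singular factor of $\Theta$;
\item for all but finitely many $w$, the order of $\theta_i$ at every point of $C_i^{-1}(w)$ is $\frac1d\ord_w\Theta$.
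\end{itemize}
Let $\mu(w)$ be the largest integer $m$ such that $\theta_i/(C_i-w)^m$ is holomorphic in $\D$ for both $i$. Then $\mu(w)=\frac1d\ord_w\Theta$ for all but finitely many $w$. Let $\vartheta$ be $\sigma$ times the Blaschke product with zero multiplicities $\mu$. Then $b_i=\theta_i/(\vartheta\circ C_i)$ is a finite Blaschke product. The last assertion of the proposition holds by the maximality of $\mu$.

Each $X\in\cU$ intertwines $T_{\vartheta\circ C_1}$ and $T_{\vartheta\circ C_2}$. Therefore
$$(\vartheta\circ C_2)\,X(b_1H^2)=X(\theta_1H^2)=(\vartheta\circ C_2)\,b_2H^2,$$
and $X(b_1H^2)=b_2H^2$.
\end{proof}

Suppose now that the two pairs $(B_i,\theta_i)$ coincide. Then $I\in\cU$, we may take $u_1=u_2$, and the proposition gives $C_1=C_2=C$ and $b_1=b_2=b$. To measure how far the zeros of $\theta$ are from filling whole fibers of $C$, put
$$\nu(z)=\frac{\ord_zb}{\ord_z(C-C(z))},\qquad
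\omega(w)=\max_{C^{-1}(w)}\nu-\min_{C^{-1}(w)}\nu .$$

\begin{lem}\label{bound}
With $d=\deg C$, we have $\sum_{w\in\D}\omega(w)\le d-1$ and $\deg b\le2d(d-1)$.
\end{lem}

\begin{proof}
If $d=1$, then $b$ is constant by the last assertion of Proposition \ref{common}. Let $d\ge2$. Apply Lemma \ref{kernel} to the elements of $\cU$, with $(C,b)$ in place of both pairs. The polynomials $\Pi_X,\Pi_Y$ now have degree at most $d-1$ in each variable.

Call a nondiagonal irreducible component $\cZ$ of the curve $C(z)=C(y)$ \emph{active} if some $\Pi_X$ does not vanish identically on $\cZ$ or on its transpose. The two projections of $\cZ$ have the same degree, say $v_\cZ$. The active components define a graph on each unramified fiber of $C$, of valency $v=\sum v_\cZ$. The coefficient of $f(y)$ in $(Xf)(z)$ is the same whether we compute it from $B$ or from $C$. So this graph is the Cayley graph of $\Gamma$ for the set $(\Sigma\cup-\Sigma)\setminus\{0\}$. In particular it is connected and vertex-transitive.

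Consider $F=b(y)/b(z)$ on the compact normalization of an active component $\cZ$. By \eqref{ratio}, $F$ is a quotient of two polynomials of degree at most $d-1$ in each variable. Hence $\deg F\le2(d-1)v_\cZ$. The reflection $(z,y)\mapsto(1/\bar z,1/\bar y)$ preserves $\cZ$, since $\cZ$ contains an arc of $\T^2$, and it takes $F$ to $1/\overline F$. Also $|F|=1$ over $\T$. Exactly half of the zeros and poles of $F$ therefore lie over $\D$, and their number is at most $2(d-1)v_\cZ$.

Fix $w\in\D$ and a nearby noncritical value $w'$. Give each point of $C^{-1}(w')$ the value of $\nu$ at the nearby point of $C^{-1}(w)$. Take a point of the normalization over $(z,y)$, with $C(z)=w$, and let $\epsilon$ be its ramification index over $w$. The order of $F$ there is $\epsilon(\nu(y)-\nu(z))$, and exactly $\epsilon$ points over $w'$ are close to it. Summing over the active components, we see that the number of zeros and poles over $w$ is
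$$2\sum_{\text{edges }\{z,y\}}|\nu(z)-\nu(y)| .$$
For each $s$ between the extreme values of $\nu$ on the fiber, (c) provides at least $v$ edges from $\{\nu\le s\}$ to $\{\nu>s\}$. Integration in $s$ shows that the displayed number is at least $2v\,\omega(w)$. Summing over $w$, we get $2v\sum_w\omega(w)\le2(d-1)v$.

By the last assertion of Proposition \ref{common}, the minimum of $\nu$ on each fiber is less than $1$. It is therefore $0$ unless $w$ is one of the at most $d-1$ critical values of $C$ in $\D$. Consequently
$$\deg b\le d\sum_w\max_{C^{-1}(w)}\nu\le d\Big(\sum_w\omega(w)+d-1\Big)\le2d(d-1).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take any factorization \eqref{fact}. A unitary that commutes with $T_C$ and maps $bH^2$ onto itself commutes with $T_\varphi$ and maps $\theta H^2$ onto itself. Thus
\begin{equation}\label{incl}
\cB(C,b)\subset\cB(\varphi,\theta).
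\end{equation}
Now choose $B$ by Thomson's theorem and take $(B_i,\theta_i)=(B,\theta)$. Then $\cU$ is the unitary group of $\cB(\varphi,\theta)$. Proposition \ref{common} gives a factorization with equality in \eqref{incl}, and Lemma \ref{bound} bounds $\deg b$. By Theorem \ref{T1}, restriction identifies $\cB(C,b)$ with $\cA(\varphi,\theta)$. Lemma \ref{inner}(2), applied to $(C,b)$, now gives the structure of the algebra and the list of reducing subspaces.

By the same lemma, for any factorization $\cB(C,b)$ contains a nonscalar operator exactly when $d\ge2$ and either $\deg b<d$ or $A^b_C$ is reducible. The criterion for reducibility follows from \eqref{incl} and the case of equality.
\end{proof}

Only finitely many factorizations have to be examined in a given case. Indeed, $B$ has finitely many right factors $C$ up to automorphisms of $\D$, and $C$ determines $b$ through the maximal choice of $\vartheta$. By \eqref{incl}, a candidate with the largest algebra $\cB(C,b)$ is the right one.

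\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that the factorizations exist. By Lemma \ref{inner}(1), some unitary intertwines $T_{C_1},T_{C_2}$ and maps $b_1H^2$ onto $b_2H^2$. It intertwines $T_{\varphi_1},T_{\varphi_2}$ and maps $\theta_1H^2$ onto $\theta_2H^2$. Its restriction to $K_{\theta_1}$ is the desired equivalence.

Conversely, extend a given equivalence to $\widehat U$ by Proposition \ref{lift}. Write $\varphi_1=g_0\circ B_1$ as in (a). Then $T_{B_1}\in\{T_{\varphi_1}\}''$, so $\widehat UT_{B_1}\widehat U^*\in\{T_{\varphi_2}\}''$. This operator commutes with $T_z$, so it equals $T_{B_2}$ for some $B_2\in H^\infty$. It is an isometry whose cokernel has dimension $\deg B_1$. Hence $B_2$ is a Blaschke product of that order, and $\varphi_2=g_0\circ B_2$. Now $\widehat U\in\cU$, and Proposition \ref{common} gives the factorizations with $g=g_0\circ h$. The restriction of $\widehat U$ to $K_{b_1}$ intertwines $A^{b_1}_{C_1}$ and $A^{b_2}_{C_2}$.
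\end{proof}

\section{Counting zeros and summands}

In this section $B$ is a Blaschke product of order $n$. We put $m_w(z)=(z-w)/(1-\bar wz)$ and $B_w=m_w\circ B$. When the zeros of $b$ are simple, or more generally in the situation below, the matrix of Theorem \ref{T2} can be replaced by one projection for each fiber that meets these zeros.

\begin{lem}\label{proj}
Let $b=b_1\cdots b_s$, where $b_j$ divides $B_{w_j}$ and the points $w_j$ are distinct. Put $E_j=K_B\cap b_jH^2$. Then restriction to $K_B$ identifies $\cB(B,b)$ with the commutant of the orthogonal projections onto $E_1,\dots,E_s$.
\end{lem}

\begin{proof}
Let $X$ commute with $T_B$ and $T_B^*$. The spaces $K_{b_j}$ are the generalized eigenspaces of $T_B^*|K_b$. So $X$ commutes with $P_b$ if and only if $X$ and $X^*$ preserve every $K_{b_j}$, or equivalently every $b_jH^2$. Now $H^2=K_B\dotplus(B-w_j)H^2$, and both summands are invariant under $X$ and $X^*$. Since $b_jH^2=E_j\dotplus(B-w_j)H^2$, the condition is that $E_j$ reduce $X|K_B$.
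\end{proof}

We next locate the summands that are themselves compressed shifts.

\begin{thm}\label{scalar}
Let $\deg\theta\ge n$, and let $\eta$ be a nonconstant inner function. Then $A^\theta_B$ has a reducing subspace on which it is unitarily equivalent to $S_\eta$ if and only if $\theta/(\eta\circ B)$ is a rational function of degree less than $n$.
\end{thm}

\begin{proof}
By Lemma \ref{inner}, the reducing subspaces are the spaces $K_\theta\cap[E]_B$ for which the projection onto $[E]_B$ commutes with $P_\theta$. Write $I-AA^*=JJ^*$ with $J=P_\theta|K_B$, which is injective. On the reducing subspace belonging to $E$, this operator has rank $\dim E$. A compressed shift therefore requires $E=\C e$ for a unit vector $e$.

Consider any such one-dimensional $E$. The map $f\mapsto e\,(f\circ B)$ is a unitary from $H^2$ onto $[E]_B$ that carries $T_z$ to $T_B$. The invariant subspace $[E]_B\cap\theta H^2$ is nonzero, since it contains $e\,(\Theta\circ B)$ with $\Theta(w)=\prod_{B(y)=w}\theta(y)$. By Beurling's theorem it equals $(\eta\circ B)[E]_B$ for some inner $\eta$. The corresponding summand of $A$ is $S_\eta$, which determines $\eta$ up to a constant. Dividing this subspace by $\theta$ gives a reducing subspace of $T_B$. Its wandering vector $e'=e\,(\eta\circ B)/\theta$ therefore lies in $K_B$. Thus $\theta/(\eta\circ B)=e/e'$ has degree less than $n$.

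Conversely, a rational function of degree less than $n$ is a quotient $e/e'$ of elements of $K_B$. Suppose that $\theta e'=(\eta\circ B)e$. Then $\|e\|=\|e'\|$, and we may take both norms to be $1$. Clearly $\theta[\C e']_B=(\eta\circ B)[\C e]_B$.

Let $f\in H^2$ be orthogonal to $[\C e']_B$. Then $f\perp B^ke'$ in $L^2(\T)$ for all $k\in\mathbb Z$, so $\theta f\perp B^k(\eta\circ B)e$ for all $k\in\mathbb Z$. These vectors have the same closed span as the vectors $B^ke$, $k\in\mathbb Z$, because $\eta$ is unimodular on $\T$. Hence $\theta f\perp[\C e]_B$. So the projection onto $[\C e]_B$ commutes with $P_\theta$, and the corresponding summand is $S_\eta$.
\end{proof}

If $n$ is $2$ or $3$, then any nontrivial projection on $K_B$, or else its complement, has rank one. In these orders Theorem \ref{scalar} is therefore a criterion for reducibility, to be compared with \cite{DF,Gu,LYL,LYL2}.

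In order four it is not. Let $n=4$, take distinct noncritical values $w_1,w_2$, and let $b$ have two simple zeros in each of the two fibers. Put $\theta=b\,(\vartheta\circ B)$ with any inner $\vartheta$. Two projections on $\C^4$ always have a common reducing subspace of dimension one or two. So $A^\theta_B$ is reducible, by Lemma \ref{proj} and \eqref{incl}. On the other hand, if $\theta/(\eta\circ B)$ is rational, it has at least two zeros or two poles in each of the two fibers. Being unimodular on $\T$, it then has degree at least four. Thus no summand is a compressed shift.

The first bound in Lemma \ref{bound} is sharp. Take $n$ prime, and let $b$ have $n-1$ simple zeros in distinct unramified fibers of $B$. For any nonconstant inner $\vartheta$, the operator $A_B^{b(\vartheta\circ B)}$ is reducible, so $d=n$, and $\sum_w\omega(w)=n-1$.

At the other extreme, complete splitting allows only one exceptional fiber.

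\begin{thm}
Let $\deg\theta\ge n$. Then $A^\theta_B$ is an orthogonal sum of at most $n$ nonzero operators. It is a sum of $n$ nonzero operators if and only if $\theta=b\,(\vartheta\circ B)$, where $\vartheta$ is inner and $b$ divides $B_w$ for some $w\in\D$. In that case it is unitarily equivalent to the sum of $\deg b$ copies of $S_{m_w\vartheta}$ and $n-\deg b$ copies of $S_\vartheta$.
\end{thm}

\begin{proof}
The first statement holds because $\cA(B,\theta)$ embeds in $\mathscr L(K_B)$. Suppose that there are $n$ summands. By the proof of Theorem \ref{scalar}, there are an orthonormal basis $e_1,\dots,e_n$ of $K_B$ and inner functions $\eta_j$ such that
$$\theta H^2=\bigoplus_{j=1}^n(\eta_j\circ B)[\C e_j]_B,\qquad\deg\frac{\theta}{\eta_j\circ B}<n .$$
Then $(\eta_i/\eta_j)\circ B$ is rational of degree at most $2n-2$, so $\eta_i/\eta_j$ has degree at most one. Up to a unimodular constant it is $1$, some $m_w$, or some $1/m_w$.

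Choose $\vartheta$ among the $\eta_j$ so that the winding number of $\vartheta/\eta_1$ on $\T$ is least. Each $\eta_j/\vartheta$ is then constant or a Blaschke factor. Two Blaschke factors with different zeros have a quotient of degree two, so only one point $w$ can occur. Therefore
$$(\vartheta\circ B)B_wH^2\subset\theta H^2\subset(\vartheta\circ B)H^2,$$
which is the stated condition.

Conversely, let $b$ divide $B_w$, and put $E=K_B\cap bH^2$. Then $\dim E=n-\deg b$ and $bH^2=[E]_B\oplus B_w[K_B\ominus E]_B$. Multiplying by $\vartheta\circ B$ gives the decomposition.
\end{proof}

We finish with two classical families of model spaces, for which the finite factor $b$ plays no role in deciding reducibility.

\begin{cor}
Let $\varphi$ be a rational symbol of degree $n$.

{\rm(1)} If $\theta$ is a nonconstant singular inner function, then $\cA(\varphi,\theta)\cong M_d(\C)$. Here $d$ is the largest order of a finite Blaschke product $C$ such that both $\varphi$ and $\theta$ are functions of $C$.

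{\rm(2)} If $N\ge3n$ and $N>2n(n-1)$, then the $N\times N$ triangular Toeplitz matrix with symbol $\varphi$ is unitarily reducible if and only if $\varphi(z)=g(z^d)$ for some $d\ge2$.
\end{cor}

\begin{proof}
(1) In any factorization $b$ is constant, so $\cB(C,b)\cong M_{\deg C}(\C)$. Apply Theorem \ref{T2} and \eqref{incl}.

(2) Here $\theta=z^N$. If the matrix is reducible, Theorem \ref{T2} gives a factorization with $2\le d\le n$ and $\deg b<N$. So $\vartheta$ has a zero $w$, and $C^{-1}(w)=\{0\}$. Hence $m_w\circ C$ is a constant multiple of $z^d$. For the converse, group the monomials by their exponents modulo $d$.
\end{proof}

Some lower bound on $\deg\theta$ is needed in Theorem \ref{T1}, since $A^\theta_\varphi=0$ when $\theta$ divides $\varphi$. We have not determined the best one. We also do not know whether the theorem holds on infinite-dimensional model spaces for every nonconstant symbol holomorphic near $\overline\D$. If it does, Theorem \ref{T2} extends to those symbols with the same proof, $g$ being then holomorphic near $\overline\D$.

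\end{document}
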